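\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[french,english]{babel}

\newtheorem{main}{Theorem}
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ham}{\mathrm{Ham}}
\newcommand{\calabi}{\mathfrak{Cal}}
\newcommand{\PSL}{\mathrm{PSL}(2,\R)}
\newcommand{\area}{\mathrm{area}}

\title{Quasi-morphisms and Calabi's formula in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of P.~Py: on a closed surface of genus at least two, the Calabi homomorphisms of all disks and annuli extend to one homogeneous quasi-morphism of the Hamiltonian group, invariant under symplectic conjugation. The quasi-morphism is obtained by writing Calabi's formula with the form $dx/y$ on a fundamental domain in the upper half-plane. The proof uses no contact lift, no ergodic theorem, and nothing about the topology of the Hamiltonian group.
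\end{abstract}

\selectlanguage{french}
\begin{abstract}
Nous obtenons le quasi-morphisme de Calabi de P.~Py en \'ecrivant la formule de Calabi avec la forme $dx/y$ sur un domaine fondamental du demi-plan. Il en r\'esulte une preuve courte de ses propri\'et\'es.
\end{abstract}
\selectlanguage{english}

\section{Introduction}

A real function $\phi$ on a group is called a \textit{quasi-morphism} when it is additive up to a uniformly bounded error, and it is \textit{homogeneous} when it is additive on each cyclic subgroup. For any quasi-morphism $\phi$, the limit $\lim_{n\to\infty}\phi(f^n)/n$ exists and defines a homogeneous quasi-morphism, the \textit{homogenization} of $\phi$; see \cite[Chapter 2]{scl}.

Let $S$ be a closed connected surface, oriented by a symplectic form $\omega$. A Hamiltonian isotopy $(f_t)_{t\in[0,1]}$ starts at the identity and is generated by vector fields $Z_t$ with $\iota_{Z_t}\omega=dH_t$. The time-one maps form the group $\ham(S,\omega)$. For a connected open set $U\subset S$, we write $\Gamma_U$ for the subgroup obtained from Hamiltonians with compact support in $U$. If $\lambda_U$ is a primitive of $\omega$ on $U$, Calabi's homomorphism \cite{cal} is defined on $\Gamma_U$ by
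$$\calabi_U(f_1)=\int_U\int_0^1\lambda_U(Z_t)\,dt\;\omega .$$
M.~Entov and L.~Polterovich \cite{ep} asked whether these homomorphisms, for displaceable $U$, are the restrictions of a single homogeneous quasi-morphism, and they showed that this holds on the sphere. In higher genus, P.~Py proved the following statement \cite[Th\'eor\`eme 1]{py}.

\begin{main}[Py]
Assume that $S$ has genus $g\ge2$. Then $\ham(S,\omega)$ carries a homogeneous quasi-morphism $\calabi_S$ such that:
\begin{enumerate}
\item $\calabi_S(hfh^{-1})=\calabi_S(f)$ for every $f\in\ham(S,\omega)$ and every symplectic diffeomorphism $h$ of $S$;
\item $\calabi_S=\calabi_U$ on $\Gamma_U$ for every open set $U\subset S$ diffeomorphic to a disk or an annulus.
\end{enumerate}
\end{main}

Our aim is to prove this theorem in a simpler way. Py lifts Hamiltonian isotopies to contact isotopies of the unit tangent bundle, following A.~Banyaga, and counts the turns they make on the circle at infinity. He obtains a function on $\ham(S,\omega)$ because this group is simply connected, a consequence of the theorem of C.~Earle and J.~Eells \cite{ee}. He computes it on $\Gamma_U$ by means of ergodic averages and an auxiliary quasi-morphism on $\pi_1(U)$. The later accounts \cite{kkmm,survey} follow this construction. M.~Brandenbursky \cite{br} found a different one, based on quasi-morphisms of surface braid groups, which gives the Calabi property for disks.

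We keep Calabi's formula as it stands and move it to the universal cover. Normalize the area, write $S$ as a quotient of the upper half-plane, and choose a fundamental domain $D$. Then $\calabi_S$ is the homogenization of
$$f_1\longmapsto\int_D\Big(\int_{t\mapsto\widetilde f_t(z)}\frac{dx}{y}\Big)\,\omega ,$$
where $(\widetilde f_t)$ is the lifted isotopy. An isometry changes the integral of $dx/y$ along any path by at most $2\pi$. Both the quasi-morphism inequality and property (2) follow directly from this bound. Independence of the isotopy comes from Stokes' formula and the identity $\omega\wedge\omega=0$. The circle at infinity is needed only for property (1), where we use, as Py does, the boundary extension of a lifted homeomorphism.

The quasi-morphism we obtain is Py's own (see the observation at the end of \S\ref{construction}), and several of the ideas have earlier sources. Up to a bounded error, the inner integral above is the area between a trajectory and its geodesic chord. Geodesic chords were used to build quasi-morphisms by J.~Barge and \'E.~Ghys \cite{bg}, by J.-M.~Gambaudo and Ghys \cite{gg}, and, together with the symplectic action, by E.~Shelukhin \cite{sh}; see also \cite{scl}. Proposition \ref{loop} is a case of M.~Schwarz's theorem that Hamiltonian loops on symplectically aspherical manifolds have zero action \cite{schwarz}. Our direct proof of it is modelled on the familiar use of the vanishing top power of the coupling class \cite{km,lmp}. Proposition \ref{conj} is a concrete form of the topological invariance of the bounded Euler class \cite{ghys}, and the function $K$ in its proof is the one studied by \'S.~Gal and J.~K\k{e}dra \cite{gk}.

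The same formula also gives Py's computation for autonomous flows \cite[Th\'eor\`eme 2]{py}. Let $F$ be a Morse function on $S$ with distinct critical values. The component of a level set of $F$ through a critical point $v$ has a small neighbourhood $P_v$ bounded by level circles. It is a disk if $v$ is an extremum and a pair of pants if $v$ is a saddle. Let $\mathcal V$ be the set of saddles for which no component of $\partial P_v$ is contractible in $S$. These are the vertices that remain trivalent when the Reeb graph of $F$ is pruned, since a level circle bounds a disk exactly when it cuts a tree off that graph.

\begin{main}[Py]
If $H$ Poisson-commutes with $F$, the time-one map $\varphi^1_H$ of its flow satisfies
$$\calabi_S(\varphi_H^1)=\int_S H\omega-\frac{\area(S)}{2g-2}\sum_{v\in\mathcal V}H(v).$$
\end{main}

Theorem 1 is proved in \S\ref{primitive} and \S\ref{construction}, and Theorem 2 in \S\ref{autonomous}. We do not discuss the separate construction of \cite{py} for monotone symplectic manifolds.

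\section{Higher genus surfaces}

\subsection{A primitive of the hyperbolic area}\label{primitive}

Multiplying $\omega$ and the Hamiltonians by $r>0$ leaves the isotopies unchanged and multiplies each $\calabi_U$ by $r^2$. We may therefore assume that $\area(S)=4\pi(g-1)$, and rescale $\calabi_S$ by the same rule afterwards. By Moser's theorem \cite{moser}, two area forms of the same total area differ by a diffeomorphism, so $\omega$ is the area form of a hyperbolic metric. Thus $S=G\backslash\HH$, where $\HH=\{z=x+iy,\ y>0\}$ and $G\subset\PSL$ is a cocompact surface group. Let $p:\HH\to S$ be the projection, and write $\omega$ also for $p^*\omega=dx\wedge dy/y^2$. This form has the primitive
$$\lambda=\frac{dx}{y}.$$

For $A(z)=(az+b)/(cz+d)$ in $\PSL$, let $u_A$ be a continuous determination of $2\arg(cz+d)$ on $\HH$. Since $c\bar z+d=(cz+d)-2icy$, we have the classical identity
\begin{equation}\label{transf}
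A^*\lambda=\mathrm{Re}\Big(\frac{c\bar z+d}{cz+d}\,\frac{dz}{y}\Big)=\lambda+du_A .
\end{equation}
The number $cz+d$ is constant or stays in a half-plane bounded by $\R$. Hence, for every path $\sigma$ in $\HH$,
\begin{equation}\label{key}
\Big|\int_\sigma A^*\lambda-\int_\sigma\lambda\Big|\le2\pi .
\end{equation}

Note also that \textit{each cyclic subgroup of $G$ preserves one of the forms $A^*\lambda$}. Indeed, a nontrivial element of $G$ is hyperbolic, so it is conjugate in $\PSL$ to a dilation $z\mapsto kz$, and dilations preserve $\lambda$.

\subsection{The quasi-morphism $\calabi_S$}\label{construction}

A Hamiltonian isotopy $(f_t)$ has a unique lift $(\widetilde f_t)$ to $\HH$ starting at the identity. This lift preserves $\omega$ and commutes with $G$. Let $D$ be a fundamental domain, by which we mean a bounded Borel set meeting each $G$-orbit exactly once. Put
$$I(z)=\int_{t\mapsto\widetilde f_t(z)}\lambda ,\qquad q_D(f_1)=\int_D I\,\omega .$$
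These integrals do not depend on the time parametrization. When we concatenate isotopies, we may thus assume that their Hamiltonians vanish for $t$ near $0$ and $1$.

\begin{proposition}\label{loop}
The number $q_D(f_1)$ depends only on $f_1$, and not on the Hamiltonian isotopy.
\end{proposition}

\begin{proof}
Given two isotopies with the same endpoint, run along the first and back along the second. This gives a Hamiltonian loop, which we denote by $(f_t)_{t\in\R/\Z}$. Its lift is again a loop, because $\widetilde f_1$ is a deck transformation commuting with $G$, and $G$ has trivial centre. We must show that $\int_D I\,\omega=0$ for this loop.

Let $N=\R/\Z\times S$ and $W=[0,1]\times N$, and let $P:W\to S$ be the projection. Define a smooth map $E:W\to S$ by letting $E(s,t,p(z))$ be the image under $p$ of the point at fraction $s$ of the geodesic segment from $z$ to $\widetilde f_t(z)$. By Stokes' formula, $I(z)$ is the integral of $E^*\omega$ over the cylinder $[0,1]\times\R/\Z\times\{p(z)\}$. Set $\Omega=E^*\omega-P^*\omega$. Since $\omega\wedge\omega=0$ on $S$,
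$$\int_D I\,\omega=\int_W E^*\omega\wedge P^*\omega=-\frac12\int_W\Omega\wedge\Omega .$$
The maps $E$ and $P$ are homotopic, so $\Omega=d\eta$ for some $1$-form $\eta$. The restriction of $\Omega$ to $\{0\}\times N$ is zero. On $\{1\}\times N$ the map $E$ is $(t,m)\mapsto f_t(m)$, so the restriction of $\Omega$ is
$$dt\wedge d(H_t\circ f_t)=d\kappa,\qquad\text{where }\kappa=-(H_t\circ f_t)\,dt .$$
Two applications of Stokes' formula give
$$\int_W\Omega\wedge\Omega=\int_{\{1\}\times N}\eta\wedge d\kappa=\int_{\{1\}\times N}d\eta\wedge\kappa=\int_N d\kappa\wedge\kappa .$$
The last integrand is zero, as both factors are multiples of $dt$.
\end{proof}

For $\gamma\in G$, inequality (\ref{key}) gives $|I(\gamma z)-I(z)|\le2\pi$. If $D'$ is another fundamental domain, cutting $D$ into the pieces $D\cap\gamma^{-1}D'$ therefore shows that
\begin{equation}\label{domain}
|q_D-q_{D'}|\le2\pi\,\area(S).
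\end{equation}
Now follow an isotopy $(f'_t)$ by the isotopy $(f_tf'_1)$. The set $D'=\widetilde f'_1(D)$ is a fundamental domain, and a change of variables gives
$$q_D(f_1f'_1)=q_D(f'_1)+q_{D'}(f_1).$$
By (\ref{domain}), $q_D$ is a quasi-morphism, and its homogenization
$$\calabi_S(f)=\lim_{n\to\infty}\frac1n\,q_D(f^n)$$
does not depend on $D$.

\medskip

\textbf{Invariance under conjugation.} Let $h$ be a symplectic diffeomorphism of $S$, and let $\psi$ be a lift of $h$ to $\HH$. We use Nielsen's theorem that any lift of a homeomorphism of a closed hyperbolic surface extends to a homeomorphism of the closed disk $\HH\cup\partial\HH$, where $\partial\HH=\R\cup\{\infty\}$; see \cite[Chapter 3]{cb}. As $h$ preserves orientation, $\psi$ has degree one on $\partial\HH$.

\begin{proposition}\label{conj}
We have $\psi^*\lambda=\lambda+p^*\beta+dw$, where $\beta$ is a closed $1$-form on $S$ and $w$ is a bounded function on $\HH$.
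\end{proposition}

\begin{proof}
Define a continuous map $\theta:\HH\times\partial\HH\to\R/2\pi\Z$ by $\theta(z,\xi)=2\arg(z-\xi)$ for $\xi\in\R$, and $\theta(z,\infty)=0$. It has degree one in $\xi$. From $Az-A\xi=(z-\xi)/((cz+d)(c\xi+d))$ and continuity, we get
\begin{equation}\label{angle}
\theta(Az,A\xi)=\theta(z,\xi)-u_A(z)\pmod{2\pi}.
\end{equation}
The map $\theta(\psi z,\psi\xi)-\theta(z,\xi)$ has degree zero in $\xi$, so it lifts to a continuous function $\delta:\HH\times\partial\HH\to\R$. Let $K$ be a primitive of the closed form $\psi^*\lambda-\lambda$, and put $L(z,\xi)=K(z)+\delta(z,\xi)$.

Let $\gamma\in G$ and $\gamma'=\psi\gamma\psi^{-1}\in G$. By (\ref{transf}) and (\ref{angle}) respectively,
\begin{align*}
d(K\circ\gamma-K)&=d(u_{\gamma'}\circ\psi-u_\gamma),\\
\delta(\gamma z,\gamma\xi)-\delta(z,\xi)&=u_\gamma(z)-u_{\gamma'}(\psi z)\pmod{2\pi}.
\end{align*}
Since $\HH\times\partial\HH$ is connected, $L(\gamma z,\gamma\xi)-L(z,\xi)$ is a constant $\chi(\gamma)$. The map $\chi:G\to\R$ is then a homomorphism. By de Rham's theorem there is a closed $1$-form $\beta$ on $S$ with $p^*\beta=dB$ and $B\circ\gamma-B=\chi(\gamma)$ for all $\gamma$.

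The continuous function $L(z,\xi)-B(z)$ is $G$-invariant, hence bounded, because $\overline D\times\partial\HH$ is compact. The function $\delta(z,\infty)$ is also bounded: up to a constant, it is $2\arg(\psi z-\psi\infty)$, or zero if $\psi\infty=\infty$. So $w=K-B$ is bounded.
\end{proof}

The isotopy $(hf_th^{-1})$ lifts to $(\psi\widetilde f_t\psi^{-1})$, and $\psi(D)$ is a fundamental domain. Thus $q_{\psi(D)}(hf_1h^{-1})$ is given by the formula for $q_D(f_1)$ with $\psi^*\lambda$ in place of $\lambda$. The term $p^*\beta$ contributes nothing, since $f_t$ preserves $\omega$ and
$$\int_S\beta(Z_t)\,\omega=\int_S\beta\wedge dH_t=0 .$$
Consequently
$$|q_{\psi(D)}(hfh^{-1})-q_D(f)|\le2\,\area(S)\sup|w|$$
for all $f\in\ham(S,\omega)$. Homogenizing gives property (1).

\medskip

\textbf{Restriction to disks and annuli.} Let $U$ be a disk or an annulus, and let $\widetilde U$ be a component of $p^{-1}(U)$. The stabilizer of $\widetilde U$ in $G$ is cyclic, possibly trivial, so it preserves some form $A^*\lambda$. The restriction of this form to $\widetilde U$ descends to a primitive $\lambda_U$ of $\omega$ on $U$.

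Let $(f_t)$ be generated by a Hamiltonian with compact support in $U$. If $p(z)\notin U$, then $I(z)=0$. If $p(z)\in U$, choose $\gamma\in G$ with $\gamma z\in\widetilde U$. The integral of $\lambda_U$ along the trajectory of $p(z)$ is the integral of $(A\gamma)^*\lambda$ along the trajectory of $z$. By (\ref{key}),
$$\Big|I(z)-\int_0^1\lambda_U(Z_t)(f_t(p(z)))\,dt\Big|\le2\pi .$$
Integrating over $D\cap p^{-1}(U)$, and using that $f_t$ preserves $U$ and $\omega$, we obtain
$$|q_D(f)-\calabi_U(f)|\le2\pi\,\area(S)\qquad\text{for all }f\in\Gamma_U .$$
Since $\calabi_U$ is a homomorphism, homogenizing gives property (2). This proves Theorem 1. \hfill $\Box$

\medskip

\textbf{Observation.} The following comparison is not used in the proofs. By (\ref{transf}) and (\ref{angle}), the form $d\theta+\lambda$ is invariant on the unit tangent bundle $\HH\times\partial\HH$. Up to the factor $2\pi$, it is a contact form of the kind used in \cite{py}. Along an orbit of the contact lift of $(f_t)$, the angle $\theta$ varies by $-I-\int_0^1H_t\circ f_t\,dt$, where $H_t$ is normalized to have mean zero. This variation differs by a bounded amount from $2\pi$ times the number of turns made by $\xi$. The term in $H_t$ disappears on integration over $S$, so our quasi-morphism coincides with Py's once the areas are normalized alike.

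\subsection{Autonomous flows}\label{autonomous}

We now prove Theorem 2. Both sides of its formula scale by $r^2$, so we keep the normalization $\area(S)=2\pi(2g-2)$.

For an oriented closed curve $C$ in $S$, let $\ell(C)$ be the limit of $\frac1n\int\lambda$, where the integral is taken along a lift of $C$ traversed $n$ times. By (\ref{key}), we may use any lift and replace $\lambda$ by any $A^*\lambda$. Choosing $A^*\lambda$ invariant under the deck transformation of the lift shows that the limit exists. If $C$ is a closed geodesic, then $\ell(C)=0$, because $\lambda$ vanishes on the imaginary axis. We extend $\ell$ additively to unions of curves.

Suppose that $j:\Sigma\to S$ is a smooth map from a compact connected oriented surface, and that $j_*\pi_1(\Sigma)$ is cyclic. Then $j$ lifts to the quotient of $\HH$ by this cyclic group. Some $A^*\lambda$ descends to that quotient, and Stokes' formula gives
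\begin{equation}\label{stokes}
\ell(j(\partial\Sigma))=\int_\Sigma j^*\omega .
\end{equation}

\begin{proposition}\label{pants}
The difference $\area(P_v)-\ell(\partial P_v)$ equals $2\pi$ if $v\in\mathcal V$, and $0$ otherwise.
\end{proposition}

\begin{proof}
If $v\notin\mathcal V$, then $P_v$ is a disk or a pair of pants with a contractible boundary curve. The image of $\pi_1(P_v)$ is cyclic, and (\ref{stokes}) applies.

If $v\in\mathcal V$, the inclusion of $P_v$ is homotopic to an orientation-preserving parametrization of a pair of pants with geodesic boundary, two of whose boundary geodesics may coincide in $S$. The quantity $\int_{P_v}j^*\omega-\ell(j(\partial P_v))$ is constant during the homotopy, by Stokes' formula and (\ref{stokes}) applied to the cylinders swept out by the boundary. At the end of the homotopy, $\ell$ vanishes on the boundary and the area is $2\pi$ by the Gauss--Bonnet formula.
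\end{proof}

The function $H$ is constant on each component of a level set of $F$. The form $\lambda$ has hyperbolic norm $1$, so dominated convergence gives
$$\calabi_S(\varphi_H^1)=\int_S\rho\,\omega,\qquad \rho(p(z))=\lim_{n\to\infty}\frac1n\int_{(\widetilde\varphi_H^t(z))_{0\le t\le n}}\lambda .$$
Here $\rho$ is bounded, and the limit exists on every regular level circle, as we now compute.

The complement of the interiors of the $P_v$ is a union of cylinders. On each of them choose coordinates $(\tau,s)\in\R/\Z\times[s_0,s_1]$ such that $\omega=d\tau\wedge ds$ and the level circles of $F$ are the curves $C_s=\R/\Z\times\{s\}$. The Hamiltonian vector field is $H'(s)\,\partial_\tau$, so $\rho=H'(s)\,\ell(C_s)$. The oriented boundary of the cylinder is $C_{s_0}-C_{s_1}$, and (\ref{stokes}) gives $\frac{d}{ds}\ell(C_s)=-1$. Integrating by parts,
$$\int_{s_0}^{s_1}H'(s)\,\ell(C_s)\,ds=\int_{s_0}^{s_1}H\,ds+H(s_1)\ell(C_{s_1})-H(s_0)\ell(C_{s_0}).$$
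Summing over the cylinders, we get
$$\int_{S\setminus\bigcup P_v}\rho\,\omega=\int_{S\setminus\bigcup P_v}H\omega+\sum_v\ \sum_{C\subset\partial P_v}H(C)\,\ell(C),$$
where each $C$ is oriented as a boundary component of $P_v$.

Now shrink each $P_v$ to its critical level component. Its area tends to $0$, the values $H(C)$ tend to $H(v)$, and the numbers $\ell(C)$ stay bounded. By Proposition \ref{pants}, the limit of the last identity is
$$\calabi_S(\varphi_H^1)=\int_SH\omega-2\pi\sum_{v\in\mathcal V}H(v),$$
which is Theorem 2. \hfill $\Box$

\begin{thebibliography}{99}

\bibitem{bg} J.~Barge and \'E.~Ghys, \textit{Surfaces et cohomologie born\'ee}, Invent. Math. 92 (1988), 509--526.

\bibitem{br} M.~Brandenbursky, \textit{Bi-invariant metrics and quasi-morphisms on groups of Hamiltonian diffeomorphisms of surfaces}, arXiv:1306.3350.

\bibitem{cal} E.~Calabi, \textit{On the group of automorphisms of a symplectic manifold}, in Problems in Analysis, Princeton Univ. Press, 1970, 1--26.

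\bibitem{scl} D.~Calegari, \textit{scl}, MSJ Memoirs 20, Math. Soc. Japan, 2009.

\bibitem{cb} A.~Casson and S.~Bleiler, \textit{Automorphisms of surfaces after Nielsen and Thurston}, Cambridge Univ. Press, 1988.

\bibitem{ee} C.~Earle and J.~Eells, \textit{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. 3 (1969), 19--43.

\bibitem{ep} M.~Entov and L.~Polterovich, \textit{Calabi quasimorphism and quantum homology}, Int. Math. Res. Not. (2003), no.~30, 1635--1676.

\bibitem{gk} \'S.~Gal and J.~K\k{e}dra, \textit{A cocycle on the group of symplectic diffeomorphisms}, arXiv:0807.1191.

\bibitem{gg} J.-M.~Gambaudo and \'E.~Ghys, \textit{Commutators and diffeomorphisms of surfaces}, Ergodic Theory Dynam. Systems 24 (2004), 1591--1617.

\bibitem{ghys} \'E.~Ghys, \textit{Groupes d'hom\'eomorphismes du cercle et cohomologie born\'ee}, Contemp. Math. 58, Part III (1987), 81--106.

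\bibitem{survey} M.~Kawasaki, M.~Kimura, S.~Maruyama, T.~Matsushita and M.~Mimura, \textit{Survey on invariant quasimorphisms and stable mixed commutator length}, arXiv:2212.11180.

\bibitem{kkmm} M.~Kawasaki, M.~Kimura, T.~Matsushita and M.~Mimura, \textit{Commuting symplectomorphisms on a surface and the flux homomorphism}, arXiv:2102.12161.

\bibitem{km} J.~K\k{e}dra and D.~McDuff, \textit{Homotopy properties of Hamiltonian group actions}, Geom. Topol. 9 (2005), 121--162.

\bibitem{lmp} F.~Lalonde, D.~McDuff and L.~Polterovich, \textit{Topological rigidity of Hamiltonian loops and quantum homology}, Invent. Math. 135 (1999), 369--385.

\bibitem{moser} J.~Moser, \textit{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem{py} P.~Py, \textit{Quasi-morphismes et invariant de Calabi}, Ann. Sci. \'Ecole Norm. Sup. (4) 39 (2006), 177--195; arXiv:math/0506096.

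\bibitem{schwarz} M.~Schwarz, \textit{On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. 193 (2000), 419--461.

\bibitem{sh} E.~Shelukhin, \textit{The action homomorphism, quasimorphisms and moment maps on the space of compatible almost complex structures}, Comment. Math. Helv. 89 (2014), 69--123.

\end{thebibliography}

\end{document}
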